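\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{Induced side-branching after a change of tip velocity: nonlinear criterion and amplitude law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article examines what becomes of a free two-dimensional dendrite after its growth conditions have been changed. A change of tip velocity leaves a kink in the time integral of the temperature along the growth axis. We prove, for the full nonlinear sharp-interface equations, that a flank which returns to a regular shape cannot remove this kink. A dendrite therefore cannot pass from one tip velocity to another and recover unbranched flanks. This holds at any P\'eclet number, for smooth and faceted tips, and for capillary or kinetic shifts of any size and duration. For small shifts, matched asymptotic expansions give the late-time profile of the induced side-branch in closed form, with no adjustable constant. The shift enters only through the two steady tip velocities. A slowdown produces a crest where the tip stood at the time of the shift, and an acceleration produces a groove between two crests.
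\end{abstract}

\section{Introduction}

Side-branches give dendrites their outline and fix the finest scale of most cast microstructures \cite{langer80}. They also keep a record of the history of the crystal. The six arms of a snowflake, for instance, branch together when the crystal meets new surroundings \cite{libbrecht}. Reading this record requires a relation between a change of growth conditions and the mark that it leaves.

Steady growth is described by Ivantsov's parabola \cite{ivantsov}, whose velocity is selected by anisotropy \cite{kkl,bm}. The flanks are subject to the Mullins--Sekerka instability \cite{ms}. Following an idea developed for flames \cite{zeldovich}, WKB calculations showed that a disturbance of the tip becomes a wave packet, which grows as a stretched exponential of the distance from the tip \cite{bbl,langer87,caroli,bt}. This theory agrees with phase-field simulations \cite{kr}. However, it is linear, and its prefactor depends on how the tip converts a disturbance into a wave. In practice the prefactor is estimated or fitted \cite{kr,dougherty}. Deterministic sources of side-branches have also been proposed \cite{glicksman,mullis}.

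Less is known when the disturbance is a change of growth conditions. Periodic forcing synchronizes the side-branches \cite{williams,borzsonyi}, and the response to a single change has been recorded in experiments \cite{koss,nunnally}. The closest work is that of Demange, Patte and Zapolsky \cite{dpz}, who postulated that a shift of capillary anisotropy leads to induced side-branching (ISB). Holding the interface temperature fixed in the Gibbs--Thomson relation, they found an initial change of normal velocity proportional to $\cos^3\theta\cos6\theta$ on a smooth 6-fold tip, where $\theta$ is the normal angle. They associated its extrema with the bumps and hollows seen in their phase-field simulations. This argument concerns the first instant. It does not tell whether a bump survives, or how large it becomes. The growth law, kinetic shifts, more realistic shifts and the role of the facet regularization were left open.

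Here these questions are approached through the time integral of the temperature. This is the transformation of Baiocchi and Duvaut \cite{baiocchi,duvaut}, which is closely related to Richardson's moments \cite{richardson}. Without capillarity, it is known to restrict severely the unstable motions that can last forever \cite{df,howison}. We show that it remains effective in the presence of capillarity and kinetics. Section \ref{sec:theory} proves that every shift which changes the tip velocity prevents the flanks from healing. Section \ref{sec:linear} derives the amplitude, sign and position of the induced branch for a small shift. The first result is a theorem. The second is a formal asymptotic expansion, as are those of \cite{bbl,langer87,bt}.

\section{Theory: time integral of the temperature field}
\label{sec:theory}

\subsection{Governing equations}

We use the sharp-interface model of \cite{dpz}, with the same diffusivity $D$ in both phases. Let $u=(T-T_m)/T_Q$, where $T_m$ is the melting temperature and $T_Q$ the hypercooling. Let $\chi$ be 1 in the solid and 0 in the liquid. Heat diffusion and the heat balance at the interface combine into
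\begin{equation}
\partial_t(u-\chi)=D\nabla^2u ,
\label{heat}
\end{equation}
in the sense of distributions. The Gibbs--Thomson condition is
\begin{equation}
u=-d(\theta,t)\,\mathcal K-\beta(\theta,t)\,v_n ,
\label{gt}
\end{equation}
where $\mathcal K$ is the curvature, $v_n$ the normal velocity, and $\theta$ the angle between the normal and the growth axis $x$. The undercooling is $\Delta>0$. Far behind a steady tip of velocity $V$, the half-width of the dendrite is
\begin{equation}
Y\simeq2\sqrt{PD\tau},\qquad \Delta=\sqrt{\pi P}\,e^{P}\,\mathrm{erfc}\sqrt P,\qquad P=\frac{RV}{2D}.
\label{iv}
\end{equation}
Here $R$ is the radius of the asymptotic parabola and $\tau$ the time elapsed since the tip passed.

The shift begins at $t=0$, when the tip is at $x=0$. We work in the laboratory frame and consider any solution with the following properties.
\begin{itemize}
\item[(A1)] For $t\le0$ it is a steady needle with its tip at $X(t)=V_1t$, where $V_1>0$, and $u\to-\Delta$ far ahead of the tip, uniformly in $y$. At all times the solid lies in $x\le X(t)$. The function $X$ is locally bounded, and $X'(t)\to V_2>0$ as $t\to\infty$.
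\item[(A2)] The functions $u$, $d$ and $\beta$ are bounded, and $\beta(\theta,t)$ has a limit $\beta_f$ as $t\to\infty$ and $\theta\to\pm\pi/2$. The time dependence of $d$ and $\beta$ for $t>0$ is otherwise arbitrary.
\end{itemize}
Let $t_0(x)$ be a smoothed arrival time of the tip at $x$. By (A1) it can be chosen so that $t_0(X(t))-t$ is bounded, $t_0'$ lies between two positive constants, and
\begin{equation}
t_0'(-\infty)=1/V_1,\qquad t_0'(+\infty)=1/V_2,\qquad t_0''(\pm\infty)=0 .
\end{equation}
The \emph{age} of the cross-section at $x$ is $\tau=t-t_0(x)$. The last assumption says that the remote tail keeps the orders of magnitude of a steady needle over finite times. Throughout, $c$ and $C$ are positive constants which may change from line to line.
\begin{itemize}
\item[(A3)] Up to any finite time, and for $\tau$ large enough, the solid has the form $|y|<Y(x,t)$ with $c\sqrt\tau\le Y\le C\sqrt\tau$, and $|u|\le C\tau^{-1/2}$ inside it.
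\end{itemize}

\subsection{The thermal dose and its kink}

Ahead of the tip, $u+\Delta$ solves the heat equation. If $\tilde X$ is the inverse function of $t_0$, then $e^{-c(x-\tilde X(t))}$ is a supersolution for small $c$. The maximum principle, applied to the steady needle and then for $t>0$, gives $|u+\Delta|\le Ce^{-c|\tau|}$ for $\tau<0$. We may thus define the \emph{thermal dose}
\begin{equation}
W(x,y,t)=\int_{-\infty}^t(u+\Delta)\,dt',\qquad |W|\le C(1+\tau_+),
\label{dose}
\end{equation}
where $\tau_+=\max(\tau,0)$. Integration of equation \ref{heat} in time yields
\begin{equation}
D\nabla^2W=u+\Delta-\chi=\partial_tW-\chi .
\label{poisson}
\end{equation}

A point of the axis sits at $u\simeq-\Delta$ until the tip arrives, and at $u\simeq0$ afterwards. Its dose is therefore close to $\Delta\,(t-t_0(x))$. On large scales this function of $x$ has a kink at the origin, where its slope drops by
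\begin{equation}
J=\Delta\left(\frac1{V_2}-\frac1{V_1}\right).
\label{J}
\end{equation}
On the other hand, $W-t$ solves the heat equation in the solid, so $W$ is smooth on the scale of the width of the trunk. As the trunk thickens, the kink must be erased over ever larger distances. Only variations of the interface temperature along the flank can erase it. We now show that a regular flank does not supply enough of them.

\subsection{Nonlinear criterion for side-branching induced by a change of tip velocity}

We call \emph{window} an interval $|x|\le K\sqrt{Dt}$ with $K$ fixed. The dendrite is said to \emph{heal} if there are $\tau_1$ and $t_1$ for which the following conditions hold.
\begin{itemize}
\item[(H1)] \emph{The flanks stay regular.} For $\tau\ge\tau_1$ and $t\ge t_1$, the solution is classical, the solid has the form $|y|<Y(x,t)$, and
\[
c\sqrt\tau\le Y\le C\sqrt\tau,\qquad |Y_t|\le C\tau^{-1/2},\qquad Y_{xx}\le C\tau^{-1/2}.
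\]
\item[(H2)] \emph{Grooves fade.} On every window, $\int(Y_{xx})_+\,dx\to0$ as $t\to\infty$.
\item[(H3)] \emph{The flank resumes Ivantsov's rate.} On every window, $\sqrt t\,Y_t\to\sqrt{PD}$ uniformly. This condition is required only if $\beta_f\neq0$.
\end{itemize}
These conditions are much weaker than convergence to a parabola, whose curvature is of order $\tau^{-3/2}$. They allow any behavior near the tip, bumps of unbounded height, and convex parts of any curvature.

\paragraph{Theorem:} \emph{under (A1)--(A3), a dendrite that heals has $V_2=V_1$.}

\medskip
Hence, if $V_2\ne V_1$ and the flanks obey (H1) and (H3), there is a window in which their concave parts turn through a finite total angle at arbitrarily late times. In particular, such a crystal cannot remain convex. The only alternatives are a loss of regularity (for example overhangs, or grooves far sharper than the width of the trunk) and a lasting departure of the flank from the parabolic growth law.

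The proof has four steps. We take units in which $D=1$, and enlarge $\tau_1\geq1$ when needed. The letter $E$ denotes any bounded non-negative function of $(x,t)$ whose mean over every window tends to zero as $t\to\infty$. Examples are $\sqrt\tau\,(Y_{xx})_+$, $|t_0''|$, $1/\tau$ and the indicator function of $\tau\le2\tau_1$.

\paragraph{Step 1: slope of the flank.} Taylor's formula and (H1) give
\[
0<Y(x\pm\sqrt\tau,t)\le Y(x,t)\pm\sqrt\tau\,Y_x(x,t)+C\sqrt\tau ,
\]
so that $|Y_x|\le C$. By (H2), $Y_x$ can increase only by $o(1)$ across a window. Suppose that $|Y_x|\ge\delta>0$ at some point of a window, at arbitrarily late times. Move from that point to the left if $Y_x>0$, and to the right if $Y_x<0$. Then $Y$ decreases at a rate of at least $\delta/2$ throughout any larger window. It would become negative within a distance $C\sqrt t/\delta$, which is impossible. Thus $Y_x\to0$ uniformly on windows, and $|Y_x|$ is of type $E$.

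\paragraph{Step 2: removal of the kinetic undercooling.} Set
\[
N(y,\tau)=-\beta_f\sqrt{P/\tau}\;e^{P-y^2/4\tau},\qquad z=u-N .
\]
Since $N_\tau=N_{yy}$, we have in the solid
\begin{equation}
z_t-\nabla^2z=f,\qquad f=t_0'^{\,2}N_{\tau\tau}-t_0''N_\tau,\qquad |f|\le\tau^{-3/2}E .
\label{z}
\end{equation}
If $\beta_f\ne0$, then $Y/2\sqrt t\to\sqrt P$ uniformly on windows. To see this, integrate (H3) from $\epsilon t$ to $t$, bound $Y(x,\epsilon t)$ by (H1), and let $\epsilon\to0$. By Step 1 and (A2), $N$ then equals $-\beta v_n+o(t^{-1/2})$ at the interface, on every window. The same is true if $\beta_f=0$, by (H1). Equation \ref{gt} therefore gives
\begin{equation}
|z|\le C|Y_{xx}|+\tau^{-1/2}E\qquad\text{at }y=\pm Y .
\label{zb}
\end{equation}

\paragraph{Step 3: temperature of the axis.} We claim that
\begin{align}
|u(x,0,t)|&\le C\tau^{-1/2} &&\text{for all }\tau\ge1, \label{ax1}\\
u_{xx}(x,0,t)&=o(t^{-3/2}) &&\text{uniformly on every window.} \label{ax2}
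\end{align}

Let $\eta=y/Y$ and $\phi=\cosh A-\cosh A\eta$, with $A$ a constant. This function is positive in the solid and vanishes on the flanks. Differentiation gives
\[
\phi_t+\nabla^2\phi=A\eta\sinh(A\eta)\left(\frac{Y_t+Y_{xx}}{Y}-\frac{2Y_x^2}{Y^2}\right)-A^2\cosh(A\eta)\,\frac{1+\eta^2Y_x^2}{Y^2}.
\]
By (H1) this is at most $(CA-cA^2)\cosh(A\eta)/\tau$. We fix $A$ so large that $\phi_t+\nabla^2\phi\le-1/\tau$. Moreover $\phi\le C$ and $|\nabla\phi|\le C\tau^{-1/2}$.

Fix a point $x_0$ and a large age $a$. Write $s=t-t_0(x_0)$ and consider the times $-a\le s\le a$. Define
\[
\psi=g\,\phi,\qquad g=\rho(\tau)\,\tau^\gamma\zeta(x),\qquad \zeta=\mathrm{sech}\frac{x-x_0}{L\sqrt a},
\]
where $0<\gamma<1$, $L\ge1$, and $\rho$ is a smooth cutoff equal to 0 for $\tau\le\tau_1$ and to 1 for $\tau\ge2\tau_1$. For $2\tau_1\le\tau\le2a$,
\[
\psi_t+\nabla^2\psi\le-\frac g\tau+\phi\,(g_t+g_{xx})+2\phi_xg_x\le\frac g\tau\left[-1+C\left(\gamma+\frac1L\right)\right].
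\]
We fix $\gamma$ small and $L$ large, so that the right-hand side is negative. For $\tau_1\le\tau\le2\tau_1$ the left-hand side is at most $C\zeta$. Where $\tau>2a$ we have $|x-x_0|\ge c\tau$, so that this region contributes $O(e^{-c\sqrt a})$ to the estimates below.

Equation \ref{z} implies Kato's inequality $(\partial_t-\nabla^2)|z|\le|f|$. Since $\psi$ vanishes on the flanks $\Gamma$, Green's formula in the solid gives
\begin{equation}
\frac{d}{dt}\iint|z|\psi\le\iint|z|(\psi_t+\nabla^2\psi)+\iint|f|\psi+\int_\Gamma|z|\,|\nabla\psi| .
\label{kato}
\end{equation}
By equation \ref{zb}, the last term is at most $C\int g\tau^{-1/2}(|Y_{xx}|+\tau^{-1/2}E)\,dx$. We write $|Y_{xx}|=2(Y_{xx})_+-Y_{xx}$ and integrate by parts:
\[
\int g\tau^{-1/2}|Y_{xx}|\,dx=2\int g\tau^{-1/2}(Y_{xx})_+\,dx+\int(g\tau^{-1/2})_x\,Y_x\,dx .
\]
For $\tau\le2a$ we have $|(g\tau^{-1/2})_x|\le C\tau^{\gamma-1}\zeta$. By Step 1 and the boundedness of $z$, each of the three terms in equation \ref{kato} is thus bounded above by $\int E\,\tau^{\gamma-1}\zeta\,dx$, up to an exponentially small error.

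We integrate in time from $s=-a$, or from $t=t_1$ if that is later. For $a/2\le s\le a$ and $t\ge t_1$ this gives
\begin{equation}
\iint|z|\psi\le I_0+\iint_{\tau_1\le\tau\le2a}E\,\tau^{\gamma-1}\zeta\,dx\,dt+O(e^{-c\sqrt a}),
\label{main}
\end{equation}
where $I_0$ is the initial value of the left-hand side.

At $s=-a$ the support of $\psi$ lies in $|x-x_0|\ge ca$, and $I_0$ is exponentially small. At $t=t_1$, (A3) gives $I_0\le C\int_{\tau\ge\tau_1}\tau^\gamma\zeta\,dx$, where $\tau\le C(1+|x|)$. So $I_0=O(a^{\gamma+1/2})$ for all $x_0$, and $I_0=O(a^{\gamma/2+1/2})$ if $|x_0|\le K\sqrt a$.

With $\tau=a\tau'$ and $x=x_0+\sqrt a\,\xi$, the second term of equation \ref{main} is at most
\[
a^{\gamma+1/2}\int_0^2\!\int_{-\infty}^{\infty}E\;\tau'^{\,\gamma-1}\,\mathrm{sech}(\xi/L)\,d\xi\,d\tau' .
\]
The weight is integrable, so this double integral is bounded uniformly in $x_0$. If $|x_0|\le K\sqrt a$, each set $\epsilon\le\tau'\le2$, $|\xi|\le1/\epsilon$ lies inside a window at times of order $a$. The double integral then tends to zero as $a\to\infty$.

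Consider now the box $|x-x_0|\le r$, $|y|\le r$, $a-r^2\le s\le a$, with $r=c\sqrt a$ and $c$ small. It lies in the solid, and $\psi\ge ca^\gamma$ there. By equation \ref{main}, and by (A3) for times before $t_1$, the mean of $|z|$ over the box is $O(a^{-1/2})$. It is $o(a^{-1/2})$ if $|x_0|\le K\sqrt a$. The function $w=u-N(y,s)$ differs from $z$ by $O(1/a)$ in the box, and solves the heat equation exactly. The interior estimate for that equation \cite[\S2.3]{evans} reads
\begin{equation}
|\partial_x^jw|\le C_j\,r^{-j}\times(\text{mean of }|w|\text{ over the box})
\label{interior}
\end{equation}
at $x=x_0$, $y=0$, $s=a$. The cases $j=0$ and $j=2$ give equations \ref{ax1} and \ref{ax2}, since $w_{xx}=u_{xx}$.

\paragraph{Step 4: the kink cannot be erased.} Equations \ref{dose} and \ref{ax1} give
\begin{equation}
W(x,0,t)=\Delta\,\tau+O(\sqrt\tau)\qquad(\tau\ge1).
\label{axdose}
\end{equation}
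For $\ell>0$, we measure the kink by
\[
m(t)=W(\ell,0,t)-2W(0,0,t)+W(-\ell,0,t).
\]

First, $m(t)\to0$ as $t\to\infty$ at fixed $\ell$. Indeed, $W-t$ solves the heat equation in the solid and is $O(t)$ on windows. Equation \ref{interior} with $j=3$ gives $|W_{xxx}(x,0,t)|\le Ct^{-1/2}$ for $|x|\le\sqrt t$. By equation \ref{axdose}, the second difference of $W$ with step $t^{1/3}$ is $O(\sqrt t)$. Taylor's formula then yields, for $|x|\le\ell$,
\[
|W_{xx}(x,0,t)|\le Ct^{1/2}\,t^{-2/3}+Ct^{1/3}\,t^{-1/2}\longrightarrow0 .
\]

Next, fix $\epsilon>0$ and let $\ell\to\infty$. Equation \ref{axdose} gives
\[
|m(\epsilon\ell^2)+J\ell|\le C\sqrt\epsilon\,\ell+o(\ell),
\]
with $C$ independent of $\epsilon$. For $t\ge\epsilon\ell^2$, the interval $[-\ell,\ell]$ lies in the window with $K=\epsilon^{-1/2}$. Since $W_t=u+\Delta$, equation \ref{ax2} gives
\[
|m(\infty)-m(\epsilon\ell^2)|\le\ell^2\int_{\epsilon\ell^2}^\infty\max_{|x|\le\ell}|u_{xx}(x,0,t)|\,dt=o(\ell).
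\]
As $m(\infty)=0$, we obtain $|J|\le C\sqrt\epsilon$ for every $\epsilon$. Hence $J=0$, that is $V_2=V_1$. \hfill$\square$

\paragraph{Faceted dendrite:} the proof uses equation \ref{gt} only for $\tau\ge\tau_1$. Corners and missing orientations near the tip therefore play no role. For the 6-fold anisotropy of \cite{dpz}, $d=d_0(1-35\epsilon_d\cos6\theta)$, the stiffness is largest at the flank orientation $\theta=\pi/2$, which is never missing. The theorem thus covers all the smooth and faceted transitions of that work, with any regularization of $d(\theta)$ that keeps it bounded.

\section{Amplitude of the induced side-branch}
\label{sec:linear}

\subsection{Sum rule and matched expansions}

We now work to first order in the size of the shift, which is a step at $t=0$. We assume that the steady needle is linearly stable in the frame of its tip, and that its velocity $V$ depends smoothly on the parameters. We also take $d$ and $\beta$ to be even about $\theta=\pi/2$, with values $d_f>0$ and $\beta_f\ge0$ there.

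For $|x|\ll Vt$ the unperturbed trunk is a slab of half-width $Y=2\sqrt{PDt}$ and normal velocity $v=dY/dt$. The perturbed flanks are $y=\pm(Y+h)$. A hat denotes the Fourier transform $\int(\cdot)\,e^{-ikx}dx$ over this part of the trunk, with $k>0$. Late times will turn out to be dominated by $k\propto t^{-1/4}$, so we expand for $k\to0$ at fixed material parameters.

Let $Q(k,t)$ be the transform of the perturbation of the dose on the axis. Solving equation \ref{poisson} with the Green function $e^{-k|y|}/2k$ gives the sum rule
\begin{equation}
kD\,Q=\hat h\,e^{-kY}-\int_0^\infty\delta\hat u\,e^{-ky}\,dy,\qquad \partial_tQ=\delta\hat u(k,0,t).
\label{sum}
\end{equation}
Each wavenumber goes through three stages.

\paragraph{Imprinting, $1/kV\ll t\ll1/Dk^2$:} as in equation \ref{axdose}, the long-wave part of the dose perturbation is $-Jx_+$, with a remainder $O(\sqrt t)$. The remainder is small compared with the kink on the scale $x\sim1/k$. The transform of $x_+$ is $-1/k^2$, so that
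\begin{equation}
Q\simeq J/k^2 .
\label{Q0}
\end{equation}
All details of the tip transient are contained in the remainder.

\paragraph{Conservation, up to $t\ll1/Dd_fk^3$:} near $t\sim1/Dk^2$ the wavelength is comparable to the width of the trunk, and no WKB approximation applies. The sum rule carries us through this stage, because $Q$ changes only through the temperature of the solid. There are three contributions to examine.
\begin{itemize}
\item The shift of the coefficients acts uniformly along the slab, and has no component at wavenumber $k$.
\item The heat left in the solid by the first stage decays as $t^{-\mu}$, like the lowest Dirichlet mode of the growing slab. One has $\mu>1/2$, because the solution $t^{-1/2}e^{-y^2/4Dt}$ is still positive at $y=Y$. The transform of this heat is thus $o(t^{-1/2}/k)$, and axial diffusion removes it after $t\sim1/Dk^2$. It adds $o(k^{-2})$ to $Q$.
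\item The corrugation changes the interface temperature by an amount of order $d_fk^2\hat h+\beta_f\partial_t\hat h$. This reaches the axis reduced by a factor $e^{-kY}$. With $\hat h\sim kDQe^{kY}$, the relative change of $Q$ is of order $Dd_fk^3t+D\beta_fk^2Y$, which is small.
\end{itemize}
Equation \ref{Q0} therefore remains valid. Once $kY\gg1$, the perturbation in the liquid is $(v\hat h/D)e^{-k(y-Y)}$. Its share of equation \ref{sum} is $v/2Dk=P/kY\ll1$, and the share of the solid is $(d_fk^2+\beta_fvk)Y\ll1$. Hence
\begin{equation}
\hat h\simeq\frac{DJ}{k}\,e^{kY},\qquad \frac1{Dk^2}\ll t\ll\frac1{Dd_fk^3}.
\label{match}
\end{equation}

\paragraph{Amplification, $kY\gg1$:} the two flanks now evolve independently, with a local growth rate $\omega=\partial_t\ln\hat h$. The temperature perturbations are $u_le^{-q_l(y-Y)}$ in the liquid and $u_se^{q_s(y-Y)}$ in the solid, where
\[
q_{l,s}=\pm\frac v{2D}+\sqrt{k^2+\frac\omega D+\frac{v^2}{4D^2}} .
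\]
In the unperturbed liquid, $u_y=-v/D$ and $u_{yy}=v^2/D^2$ at the interface. Equation \ref{gt} gives $u_s=u_l-v\hat h/D=-(d_fk^2+\beta_f\omega)\hat h$. The heat balance gives $\omega\hat h=D(q_lu_l+q_su_s)-v^2\hat h/D$. Together they yield the Mullins--Sekerka relation
\[
\omega=v\,(q_l-v/D)-D(q_l+q_s)(d_fk^2+\beta_f\omega).
\]
The prefactor requires one order beyond the quasi-static rate $\omega_0=vk-2Dd_fk^3$. We expand in the small quantities $v/Dk$, $d_fk$ and $D\beta_fk$, using $q_{l,s}\simeq k\pm v/2D+\omega_0/2Dk$. The terms in $v^2/D$ cancel, which leaves
\begin{equation}
\omega\simeq\omega_0-(d_f+2D\beta_f)\,k\,\omega_0-d_fk^2v .
\label{omega}
\end{equation}

The omitted terms are of orders $t^{-3/2}/k$, $k/t$, $k^3t^{-1/2}$ and $k^5$. They include the effects of the time dependence of $v$, of the slope of the flank, and of the temperature gradient in the solid. Their integrals, from the range of equation \ref{match} up to $t\sim k^{-4}$, all vanish as $k\to0$. Integrating equation \ref{omega} and matching to equation \ref{match}, we obtain
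\begin{equation}
\hat h\simeq\frac{DJ}k\exp\left[F-(d_f+2D\beta_f)kF-d_fk^2Y\right],\qquad F=kY-2Dd_fk^3t .
\label{spectrum}
\end{equation}

\subsection{Profile of the side-branch: capillary, kinetic and thermal shifts}

The exponent $F$ has its maximum $S$ at $k=k_*$, with
\begin{equation}
k_*^2=\frac{Y}{6Dd_ft},\qquad S=\frac23k_*Y=\left(\frac23\right)^{3/2}\frac{(2Vt/R)^{1/4}}{\sqrt\sigma},\qquad\sigma=\frac{2Dd_f}{VR^2}.
\label{S}
\end{equation}
At this point $F''=-3S/k_*^2$. The two corrections in equation \ref{spectrum} are independent of time there, since $d_fk_*^2Y=2P/3$ and $d_fk_*S=4P/9$. Laplace's method, applied to $h=\pi^{-1}\int_0^\infty\hat h\cos kx\,dk$, gives for $k_*|x|=O(\sqrt S)$
\begin{equation}
\boxed{\;h(x,t)\simeq DJ\sqrt{\frac2{3\pi S}}\;\exp\left[S-\frac{10P}9-\frac{8P}9\frac{D\beta_f}{d_f}-\frac{k_*^2x^2}{6S}\right]\cos k_*x\;}
\label{law}
\end{equation}
The exponent $S$, the wavenumber $k_*$ and the Gaussian form of the envelope are those of the classical theory \cite{bbl,langer87}. The absolute amplitude, the sign and the phase are new. Three kinds of shift can now be treated.

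\paragraph{Case 1:} step of capillary or kinetic coefficients. The P\'eclet number is unchanged, so that equations \ref{iv} and \ref{J} give
\[
DJ=\frac{\Delta}{2P}\,(R_2-R_1).
\]
Two shifts that produce the same change of velocity give the same late side-branch, whatever their angular form. If the tip slows down, each flank carries a leading crest at $x=0$. If it speeds up, each flank carries a groove at $x=0$, between two leading crests near $x=\pm\pi/k_*$.

\paragraph{Case 2:} gradual or temporary shift. A step applied at time $t'$ gives the same packet centered at $x=Vt'$. For a shift with time profile $p(t)$, superposition multiplies equation \ref{spectrum} by
\[
G(k)=\int p'(t')\,e^{-ikVt'}dt' .
\]
A ramp from 0 to 1 has $G(0)=1$, so that equation \ref{law} is recovered at late times. A slow ramp delays the branch but does not suppress it. A pulse of duration $t_p$ has $G\simeq ikVt_p$, and $\cos k_*x$ is replaced by $-k_*Vt_p\sin k_*x$. The mark is then an adjacent crest and groove.

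\paragraph{Case 3:} step of the melting temperature, as produced by a change of pressure \cite{koss}. The undercooling jumps from $\Delta_1$ to $\Delta_2=\Delta_1+\delta\Delta$. The sum $u+\Delta$ is continuous in time, so equations \ref{poisson} and \ref{sum} still hold. However, the existing solid restarts from $u=-\delta\Delta$, and this modifies the dose for $x<0$.

Consider a cross-section of initial age $\tau_0=|x|/V$. With $\xi=y/2\sqrt{D\tau}$, its temperature obeys $4\tau u_\tau=u_{\xi\xi}+2\xi u_\xi$ and vanishes at $\xi=\pm\sqrt P$. Let $I(\xi)=\int_{\tau_0}^\infty u\,d\tau$. Integration by parts shows that $B=\tau_0\,\delta\Delta-I$ satisfies $B''+2\xi B'+4B=0$. The even solution of this equation is proportional to
\[
M(\xi)=1-2\xi e^{-\xi^2}\int_0^\xi e^{s^2}ds ,
\]
so that $I(0)=\tau_0\,\delta\Delta\,[1-1/M(\sqrt P)]$. The integral $I$ converges when $\mu>1$. By Sturm's comparison theorem this means that $M>0$ on $[0,\sqrt P]$, that is $P<0.854$, or $\Delta\lesssim0.73$.

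The dose on the axis is then $\Delta_2t+\Delta_1\tau_0+I(0)$ for $x<0$, and $\Delta_2(t-x/V_2)$ for $x>0$. Equation \ref{law} holds with the corresponding drop in slope,
\begin{equation}
J=\Delta\left(\frac1{V_2}-\frac1{V_1}\right)+\frac{\delta\Delta}{V\,M(\sqrt P)} .
\end{equation}

\section{Discussion}

Equation \ref{law} accounts for the two patterns reported in \cite{dpz}. Lowering $\epsilon_d$ from 0.02 to 0.01 raised the tip radius from 9.6 to 13.2, which indicates a slowdown and $J>0$. A branch was seen to start at $\theta\simeq0.48$, only $R\tan^2\theta/2\simeq0.14R$ behind the tip. The reverse shift gave a hollow at the same place and a branch behind it, as expected for $J<0$. For this second case we predict, at later times, another crest ahead of the hollow. The comparison is qualitative, because those shifts were not small and the runs were short.

The results also bear on three other points raised in \cite{dpz}. First, the location of the branch was found to depend little on the initial morphology. In equation \ref{law}, the morphology of the tip and the initial angles have dropped out altogether. Second, a single pair of branches was observed. The number of crests within one standard deviation of the center of the envelope is $\sqrt{3S}/\pi$. It grows only as $t^{1/8}$, and is still below 2 at $S=10$. Third, no branch was seen in one transition between faceted tips. In the unbounded sharp-interface model, the theorem excludes permanent healing in that case too, unless the two velocities coincide.

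Several limits should be kept in mind. The theorem applies to any solution satisfying (A1)--(A3), but it does not establish that such solutions exist. It shows that healing fails, and does not describe the nonlinear growth of the branches, for which power laws have been measured \cite{couder}. Equation \ref{law} comes with estimates of the neglected terms, but with no rigorous error bound, and it has not been tested numerically. It requires $k_*|h|\ll1$, together with $k_*R=4/(9\sigma S)\ll1$ and $k_*D/V\ll1$. When $\sigma$ or $P$ is small, these conditions hold together only for very small shifts. Finally, we have not treated three-dimensional dendrites, or a cusp of the surface energy at the orientation of the flank.

\section{Conclusion}

Induced side-branching has been traced to a kink in the thermal dose of the growth axis, which a change of tip velocity creates and a regular flank cannot erase. This gives a nonlinear criterion: no capillary or kinetic shift that changes the tip velocity lets the dendrite heal, whether the tip is smooth or faceted and however slowly the shift is applied. For small shifts, the same kink fixes the amplitude, sign and position of the late side-branch in terms of steady-state quantities alone. A direct test would be to apply a capillary and a kinetic shift with equal changes of velocity, and to check that they produce the same branch.

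\end{document}
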